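\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand\X{\mathbf X}
\newcommand\bR{{\mathbb R}}
\newcommand\e{{\mathbb E}}
\newcommand\p{{\mathbb P}}
\newcommand\tr{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
\Large A short proof of Yaskov's lower bounds\\
on the smallest eigenvalue of a sample covariance matrix.
\end{center}
\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short self-contained proof of Yaskov's bounds for the least eigenvalue of the sample covariance matrix of an isotropic random vector, in a slightly stronger form. Maximising over the position of the barrier removes the barrier shift from the argument.
\end{abstract}

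\begin{center}
{\bf Keywords:} Sample covariance; Least eigenvalue; Heavy tails; Barrier method.
\end{center}

\section{Introduction}
The analysis of least squares with random design requires the sample covariance matrix to be bounded from below. Such bounds hold under very weak moment conditions (see \cite{SV,O,KM,Y}), and this note gives an elementary explanation of that fact.

Let $X_p$ be an isotropic random vector in $\bR^p$, that is, $\e X_pX_p^\top=I_p$. Let $X_{p1},\ldots,X_{pn}$ be independent copies of $X_p$, arranged as the columns of a matrix $\X_{pn}$, and put
\[S_{pn}=\frac1n\X_{pn}\X_{pn}^\top=\frac1n\sum_{k=1}^nX_{pk}X_{pk}^\top.\]
We write $\lambda_p(A)$ for the least eigenvalue of a symmetric $p\times p$ matrix $A$.

Yaskov \cite{Y} bounded $\lambda_p(S_{pn})$ from below with no assumption beyond isotropy. His proof refines that of Srivastava and Vershynin \cite{SV}, which is built on the barrier method of Batson, Spielman and Srivastava \cite{BSS}. The PAC-Bayesian proof of Oliveira \cite{O} and the Gaussian comparison theorems of Tropp \cite{T1,T2} give related bounds when fourth moments exist. Koltchinskii and Mendelson \cite{KM} use empirical processes and obtain bounds with unspecified constants.

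Here we prove both main theorems of \cite{Y} from the Sherman--Morrison formula and Chernoff's bound. The potential we use comes from the work of Allen-Zhu, Liao and Orecchia \cite{ALO} on graph sparsification. To our knowledge, it has not been applied to these theorems before.

\section{Main results}
We keep the notation of \cite{Y}. For $a\in(0,\infty]$ and $\alpha>0$, let
\[c_p(a)=\inf\e\min\{(X_p,v)^2,a\},\qquad C_p(a)=\sup\e(X_p,v)^2\min\{(X_p,v)^2,a\},\]
\[L_p(\alpha)=\sup\e|(X_p,v)|^{2+\alpha},\qquad K_p=\inf\e|(X_p,v)|,\]
with $v$ running over the unit sphere of $\bR^p$. Isotropy gives $0<C_p(a)\leqslant a$ and, by compactness of the sphere, $0<K_p\leqslant1$. Also $c_p(\infty)=1$ and $C_p(\infty)=L_p(2)$.

Call a random variable $Z$ {\it admissible} if
\[\e Z=0\quad\text{and}\quad\p(Z<-t)\leqslant e^{-t^2/2}\quad\text{for all $t>0$.}\]
If $Z$ is admissible, then so is $\kappa Z$ for any $\kappa\in(0,1]$. In each inequality below, $Z$ stands for some admissible variable. It may change from one inequality to the next, but it does not depend on $y$.

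\begin{theorem}\label{thm1}
Suppose that $X_p$ is isotropic and $p/n\leqslant y$. For each $a\in(0,\infty]$ with $C_p(a)<\infty$,
\begin{equation}\label{main}
\lambda_p(S_{pn})\geqslant c_p(a)-4\sqrt{C_p(a)y}+\frac{\sqrt{C_p(a)}\,Z}{\sqrt n}.
\end{equation}
In particular, for each $a\in(0,\infty)$,
\begin{equation}\label{y1}
\lambda_p(S_{pn})\geqslant c_p(a)-\frac{C_p(a)}a-4ay+\frac{\sqrt{C_p(2a)}\,Z}{\sqrt n}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Suppose that $X_p$ is isotropic and $p/n\leqslant y$. If $C=\sqrt{L_p(2)}$ is finite, then
\begin{equation}\label{y2}
\lambda_p(S_{pn})\geqslant1-4C\sqrt y+\frac{CZ}{\sqrt n}.
\end{equation}
Whether or not $C$ is finite,
\begin{equation}\label{K}
\lambda_p(S_{pn})\geqslant\frac{K_p^2}3-2y+\frac{K_pZ}{\sqrt{3n}}.
\end{equation}
In particular,
\begin{equation}\label{y3}
\lambda_p(S_{pn})\geqslant\frac{K_p^2}6+\frac{Z}{\sqrt n}\quad\text{if}\quad y\leqslant\frac{K_p^2}{12}.
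\end{equation}
\end{theorem}

Inequality \eqref{y1} is Theorem 2.1 of \cite{Y}, with $4ay$ in place of $5ay$. Inequalities \eqref{y2} and \eqref{y3} are the two assertions of Theorem 2.2 of \cite{Y}, whose universal constants can thus be taken as $C_0=1/6$, $C_1=1$ and $C_2=1/12$.

\section{Applications}
All corollaries in \cite{Y} follow from \eqref{y1}, \eqref{y2} and \eqref{y3}. Two of them improve if one starts from \eqref{main} and \eqref{K} instead. The first is Corollary 3.1 of \cite{Y}, where the constant for $\alpha<2$ is 9.

\begin{corollary}\label{cl1}
Suppose that $X_p$ is isotropic, $p/n\leqslant y$, and $L_p(\alpha)$ is finite for some $\alpha\in(0,2)$. Then
\[\p\Big(\lambda_p(S_{pn})\geqslant1-(5+\sqrt2)L_p(\alpha)^{2/(2+\alpha)}y^{\alpha/(2+\alpha)}\Big)\geqslant1-e^{-p}.\]
\end{corollary}

The second is Corollary 3.4 of \cite{Y} (see also Theorem 3.1 of \cite{KM}), where the exponent is of order $K_p^4n$.

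\begin{corollary}\label{cl2}
Suppose that $X_p$ is isotropic and $p/n\leqslant K_p^2/24$. Then
\[\p\big(\lambda_p(S_{pn})\geqslant K_p^2/12\big)\geqslant1-\exp\{-K_p^2n/24\}.\]
\end{corollary}

\begin{remark}{\normalfont
The order $K_p^2n$ of the exponent is optimal. Let $X_p$ be an $N(0,\delta^{-1}I_p)$ vector with probability $\delta\in(0,1/2]$, and zero otherwise. Then $X_p$ is isotropic, $K_p^2=2\delta/\pi$, and
$\p(S_{pn}=0)=(1-\delta)^n\geqslant\exp\{-\pi K_p^2n\}$.}
\end{remark}

\section{Proofs}
For a parameter $\varphi>0$ and a symmetric $p\times p$ matrix $A$, put
\[\Phi(A)=\sup_{l<\lambda_p(A)}\Big\{l-\frac p{\varphi^2}\tr(A-lI_p)^{-1}\Big\}.\]
Writing $l=\lambda_p(A)-s$ with $s>0$ shows that $\Phi$ is a supremum of continuous functions, so it is measurable. The trace is positive, and $l=-p/\varphi$ is allowed when $A=0$. Hence
\begin{equation}\label{ends}
\Phi(A)\leqslant\lambda_p(A)\quad\text{and}\quad\Phi(0)\geqslant-2p/\varphi.
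\end{equation}
The following lemma contains all the linear algebra that we need.

\begin{lemma}\label{l1}
For each symmetric $A$ there are unit vectors $v_1,\ldots,v_p$ and positive numbers $w_i,r_i$ with $\sum_iw_i=1$ and $\sum_ir_i\leqslant\varphi$ such that
\[\Phi(A+xx^\top)-\Phi(A)\geqslant\frac{\sum_iw_i(x,v_i)^2}{1+\sum_ir_i(x,v_i)^2}\quad\text{for all $x\in\bR^p$.}\]
\end{lemma}

Its five-line proof is in the Appendix. In \cite{SV,Y} the trace $\tr(A-lI_p)^{-1}$ is kept below a fixed level, and the barrier $l$ is moved after each rank-one update. One then has to find a feasible shift, check that it crosses no eigenvalue, and compare the resolvents at the old and the new barrier. With $\Phi$ these steps disappear. The old maximiser $l$ is still a competitor after the update, so only one value of $l$ is ever used.

Neither $\Phi$ nor the content of Lemma \ref{l1} is new. The function $\Phi$ is the dual form of the $\ell_{1/2}$-regularised least eigenvalue from \cite{ALO}. Summing the lemma over successive updates gives the rank-one regret bound of \cite[Theorem 3.2]{ALO} for positive semidefinite losses, which is derived there by mirror descent. That bound is used for least eigenvalues in optimal design in \cite{ALSW}. Regularised maxima serve as potentials in discrepancy theory in \cite{PV,LWZ}, and \cite{LWZ} points out that they avoid shifting the barrier by hand. We use no result from these papers.

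The second lemma, also proved in the Appendix, is the classical lower tail estimate for sums of non-negative variables (cf.\ Lemma 4.4 of \cite{Y}), applied to the increments of $\Phi$.

\begin{lemma}\label{l2}
Let $\mu\in\bR$ and $\sigma>0$. Assume that for each non-random symmetric $A$ there is a random variable $D$ such that
\[0\leqslant D\leqslant\Phi(A+X_pX_p^\top)-\Phi(A),\qquad\e D\geqslant\mu,\qquad\e D^2\leqslant\sigma^2.\]
Then there is an admissible $Z$ such that
\[\lambda_p(S_{pn})\geqslant\mu-\frac{2p}{n\varphi}+\frac{\sigma Z}{\sqrt n}.\]
\end{lemma}

It remains to choose $D$. Given $A$, take $v_i,w_i,r_i$ from Lemma \ref{l1} and set
\[\xi_i=(X_p,v_i)^2,\qquad V=\sum_jr_j\xi_j.\]
Any $D$ with $0\leqslant D\leqslant\sum_iw_i\xi_i/(1+V)$ meets the first condition of Lemma \ref{l2}. The scalar inequalities \eqref{cross} and \eqref{cs} below also appear in \cite{Y}.

\bigskip\noindent
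{\bf Proof of Theorem \ref{thm1}.}
Take
\[D=\frac U{1+V},\quad\text{where}\quad U=\sum_iw_i\min\{\xi_i,a\}.\]
By convexity, $\e D^2\leqslant\e U^2\leqslant\sum_iw_i\e(\min\{\xi_i,a\})^2\leqslant C_p(a)$. Considering the cases $\xi_i\leqslant\xi_j$ and $\xi_i>\xi_j$, we see that
\begin{equation}\label{cross}
\xi_j\min\{\xi_i,a\}\leqslant\xi_j\min\{\xi_j,a\}+\xi_i\min\{\xi_i,a\}.
\end{equation}
Thus $\e UV\leqslant2C_p(a)\sum_{i,j}w_ir_j\leqslant2\varphi C_p(a)$, and
\[\e D\geqslant\e U-\e UV\geqslant c_p(a)-2\varphi C_p(a).\]
Lemma \ref{l2} now gives
\[\lambda_p(S_{pn})\geqslant c_p(a)-2\varphi C_p(a)-\frac{2p}{n\varphi}+\frac{\sqrt{C_p(a)}\,Z}{\sqrt n},\]
and the choice $\varphi=\sqrt{p/(nC_p(a))}$ proves \eqref{main}. To get \eqref{y1}, use $4\sqrt{C_p(a)y}\leqslant C_p(a)/a+4ay$ and multiply $Z$ by $\sqrt{C_p(a)/C_p(2a)}\leqslant1$.\hfill$\square$

\bigskip\noindent
{\bf Proof of Theorem \ref{thm2}.}
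Inequality \eqref{y2} is the case $a=\infty$ of \eqref{main}. For \eqref{K}, let $\varphi=1$ and
\[D_0=\sum_i\frac{w_i\xi_i}{1+\xi_i+V}\in[0,1].\]
Isotropy gives $\e(1+\xi_i+V)\leqslant3$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\e\frac{\xi_i}{1+\xi_i+V}\geqslant\frac{(\e\sqrt{\xi_i})^2}{\e(1+\xi_i+V)}\geqslant\frac{K_p^2}3.
\end{equation}
So $\e D=K_p^2/3$ for $D=\kappa D_0$ with a suitable $\kappa\in(0,1]$, and $\e D^2\leqslant\e D$ because $D\leqslant1$. Lemma \ref{l2} with $\mu=\sigma^2=K_p^2/3$ yields \eqref{K}. Multiplying $Z$ by $K_p/\sqrt3\leqslant1$, we obtain \eqref{y3}.\hfill$\square$

\bigskip\noindent
{\bf Proof of Corollary \ref{cl1}.}
Write $L=L_p(\alpha)$. For $s\geqslant0$ we have
\[s-\min\{s,a\}\leqslant s^{1+\alpha/2}a^{-\alpha/2}\quad\text{and}\quad s\min\{s,a\}\leqslant s^{1+\alpha/2}a^{1-\alpha/2}.\]
Hence $c_p(a)\geqslant1-La^{-\alpha/2}$ and $C_p(a)\leqslant La^{1-\alpha/2}$, as in Proposition 2.3 of \cite{Y}. With probability at least $1-e^{-p}$ we have $Z\geqslant-\sqrt{2p}$ in \eqref{main}, and then
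\[\lambda_p(S_{pn})\geqslant1-La^{-\alpha/2}-(4+\sqrt2)\sqrt{La^{1-\alpha/2}y}.\]
Take $a=(L/y)^{2/(2+\alpha)}$.\hfill$\square$

\bigskip\noindent
{\bf Proof of Corollary \ref{cl2}.}
Apply \eqref{K} with $y=K_p^2/24$. The event $Z\geqslant-K_p\sqrt{n/12}$ has probability at least $1-\exp\{-K_p^2n/24\}$. On this event, $\lambda_p(S_{pn})\geqslant K_p^2(1/3-1/12-1/6)=K_p^2/12$.\hfill$\square$

\section{Appendix}
{\bf Proof of Lemma \ref{l1}.}
Put $\eta=p/\varphi^2$. The function $l\mapsto l-\eta\tr(A-lI_p)^{-1}$ tends to $-\infty$ at both ends of $(-\infty,\lambda_p(A))$, so it has a maximiser $l$. Let $r_i>0$ and $v_i$ be the eigenvalues and orthonormal eigenvectors of $R=(A-lI_p)^{-1}$, and let $w_i=\eta r_i^2$. The derivative $1-\eta\tr R^2$ vanishes at $l$, so $\sum_iw_i=1$ and $\sum_ir_i\leqslant(p\sum_ir_i^2)^{1/2}=\varphi$. Since $l<\lambda_p(A)\leqslant\lambda_p(A+xx^\top)$,
\[\Phi(A+xx^\top)-\Phi(A)\geqslant\eta\tr\big(R-(A+xx^\top-lI_p)^{-1}\big)=\frac{\eta\,x^\top R^2x}{1+x^\top Rx}=\frac{\sum_iw_i(x,v_i)^2}{1+\sum_ir_i(x,v_i)^2},\]
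by the Sherman--Morrison formula $(R^{-1}+xx^\top)^{-1}=R-Rxx^\top R/(1+x^\top Rx)$.\hfill$\square$

\bigskip\noindent
{\bf Proof of Lemma \ref{l2}.}
Let $\theta>0$. As $e^{-s}\leqslant1-s+s^2/2$ for $s\geqslant0$, every non-random symmetric $A$ satisfies
\[\e e^{-\theta(\Phi(A+X_pX_p^\top)-\Phi(A))}\leqslant\e e^{-\theta D}\leqslant1-\theta\mu+\theta^2\sigma^2/2\leqslant e^{-\theta\mu+\theta^2\sigma^2/2}.\]
Using this bound to integrate out $X_{pn},\ldots,X_{p1}$ in turn, we get from \eqref{ends} that
\[\e e^{-\theta n\lambda_p(S_{pn})}\leqslant\e e^{-\theta\Phi(nS_{pn})}\leqslant\exp\{2\theta p/\varphi-n\theta\mu+n\theta^2\sigma^2/2\}.\]
Define $Y$ by $\lambda_p(S_{pn})=\mu-2p/(n\varphi)+\sigma Y/\sqrt n$. With $\theta=t/(\sigma\sqrt n)$, the last display reads
\[\e e^{-tY}\leqslant e^{t^2/2},\quad t>0.\]
Markov's inequality gives $\p(Y<-t)\leqslant e^{-t^2/2}$.

Finally, we centre $Y$. It is integrable because $0\leqslant\lambda_p(S_{pn})\leqslant\tr S_{pn}$. Jensen's inequality gives $\e Y\geqslant-t/2$ for all $t>0$, so $\e Y\geqslant0$. Therefore the positive and negative parts of $Y$ satisfy $\e Y^-=\kappa\,\e Y^+$ for some $\kappa\in[0,1]$. The variable $Z=\kappa Y^+-Y^-$ is centred, has the same negative part as $Y$, and does not exceed $Y$.\hfill$\square$

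\end{document}
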